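\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Murphy's law for pseudoholomorphic curves]{Murphy's law for pseudoholomorphic curves in a fixed symplectic manifold}
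\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moduli space of pseudoholomorphic curves is locally cut out by finitely many smooth equations, and arbitrary smooth equations can cut out any closed set. We determine how much of this freedom survives once the ambient symplectic manifold is fixed.

We prove that in a closed symplectic manifold of dimension at least six, and in any homology class of positive area, every compact metrizable space of finite dimension is an open and closed subset of a moduli space of stable maps. The almost complex structure is smooth and compatible, and all curves in the subset are embedded. In dimension four, with the class allowed to vary, the same statement is true unless $c_1\cdot[\omega]>0$ and $c_1^2\ge 0$, and in that case it is false. On a projective K3 or abelian surface, every such space is an \emph{entire} moduli space, for a tame almost complex structure arbitrarily close to the integrable one.

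The proofs use Kolmogorov's superposition theorem to turn a compact space into a system of point constraints on a linear system, and a holomorphic $2$-form to impose these constraints exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold and $J$ a tame almost complex structure. If $J$ is generic, the embedded $J$-holomorphic curves of a given genus and homology class form a manifold. For a particular $J$, Fredholm theory says only that they form, locally, the zero set of a smooth map between Euclidean spaces. This is the basis for the Kuranishi structures of Fukaya--Ono \cite{FO} and for Joyce's description of moduli spaces as derived orbifolds \cite{Joyce}. Since every closed subset of $\R^d$ is the zero set of a smooth function, these descriptions leave room for moduli spaces such as the Menger sponge or a solenoid. They do not tell us which spaces appear in a given $X$.

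In algebraic geometry, the question of how bad a moduli space can be was answered by Vakil \cite{Vakil}, building on the universality theorem of Mn\"ev \cite{Mnev}. His \emph{Murphy's law} says that, up to smooth factors, every singularity of finite type over $\Z$ appears on a Hilbert scheme of smooth curves in projective space. Algebraic moduli spaces are nevertheless triangulable. For arbitrary smooth $J$, several results show that pseudoholomorphic curves retain algebraic features. In dimension four, embedded curves with $c_1>0$ are unobstructed \cite{Gromov85,HLS}, and moduli spaces of sphere classes are organized by linear systems \cite{WZhang}. In every dimension, the genus of a simple curve is at most quadratic in its area \cite{ZZhang}, which answers a question of Doan--Walpuski \cite{DW}. In the opposite direction, Liu has constructed individual area-minimizing currents with fractal singular sets \cite{ZLiu}.

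In this article we settle the topological form of Murphy's law for embedded curves in every fixed closed symplectic manifold. To our knowledge, it was not previously known to hold in any fixed manifold. Fixing $X$ is the main difficulty. An almost complex structure on a four-manifold is given by functions of four variables, whereas the spaces to be realized have arbitrarily large dimension and are defined by functions of arbitrarily many variables. The curves in such a family overlap heavily, so $J$ cannot be adjusted for one curve at a time. This is the difficulty in Hilbert's thirteenth problem, and we resolve it using Kolmogorov's superposition theorem \cite{Kolmogorov}, which plays the role that Mn\"ev's theorem plays for Vakil.

The other main tool comes from Lee \cite{Lee} and Lee--Parker \cite{LP}. They deform a K\"ahler surface using a holomorphic $2$-form, and show that this forces curves into the canonical divisor. Deformations in which the form is weighted by a smooth function appear in work of Dr\u{a}ghici--Li--Zhang \cite{DLZ}. We use a non-negative weight to force curves into a prescribed closed set, and we give a local version which preserves compatibility with $\omega$.

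Our results concern the topology of moduli spaces. We do not prescribe their smooth or derived structure. In the four-manifolds where the law fails, we make no claim about families of singular curves.

\subsection{Organization and Main Results}

Throughout, a \textbf{compactum} is a non-empty compact metrizable space of finite covering dimension, and $\Mbar_g(X,A;J)$ is the space of stable $J$-holomorphic maps of arithmetic genus $g$ and class $A\in H_2(X;\Z)$, without marked points.

In Section \ref{sec:moduli}, we recall the topology of this space and make the following definition:

\begin{definition}(Definition \ref{dfn:murphy})
A compactum $K$ \textbf{occurs in the class $A$} if, for some $\omega$-compatible $J$ and some $g$, it is homeomorphic to an open and closed subset of $\Mbar_g(X,A;J)$ consisting of embedded curves. We say that $(X,\omega)$ \textbf{satisfies Murphy's law} if every compactum occurs in some class.
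\end{definition}

In Section \ref{sec:planar}, we show that every compactum can be cut out of a complex vector space by finitely many conditions, each involving the value of a single linear functional.

In Section \ref{sec:linear}, we realize any such collection of functionals by evaluating sections of a line bundle, first on a curve and then on a projective surface.

In Section \ref{sec:loc}, we construct almost complex structures which confine curves to a given closed set.

In Section \ref{sec:K3}, we combine these ingredients to realize compacta as entire moduli spaces:

\begin{theorem}(Theorem \ref{thm:K3})
Let $(X,J_0)$ be a projective K3 or abelian surface with K\"ahler form $\omega$, and let $K$ be a compactum. There is a class $A$ such that every $C^\infty$-neighborhood of $J_0$ contains an $\omega$-tame $J$ with
$$\Mbar_g(X,A;J)\cong K,\qquad g=\tfrac12A^2+1.$$
Every point of this moduli space is an embedded curve.
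\end{theorem}

For comparison, the effective divisors in a given class on a complex K3 surface form a projective space.

In Section \ref{sec:surfaces}, we collect the existence results for symplectic surfaces that we need.

Finally, in Section \ref{sec:murphy}, we prove the main result:

\begin{theorem}(Theorem \ref{thm:main})
Let $(X,\omega)$ be a closed connected symplectic manifold.
\begin{itemize}
\item[i)] If $\dim X\ge 6$, every compactum occurs in every class $A$ with $\omega(A)>0$.
\item[ii)] If $\dim X=4$, Murphy's law fails if and only if $c_1\cdot[\omega]>0$ and $c_1^2\ge0$.
\end{itemize}
\end{theorem}

For example, every compactum occurs in the class of a line in $\CP^3$. A four-manifold in which the law fails is diffeomorphic to $S^2\times S^2$, to $\CP^2$ blown up at most nine times, or to an $S^2$-bundle over the torus (Remark \ref{rmk:list}). We also deduce the analogous universality statement for area-minimizing surfaces (Corollary \ref{cor:min}).

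\section{Moduli spaces of pseudoholomorphic curves}\label{sec:moduli}

Symplectic manifolds $(X,\omega)$ are closed and connected, and almost complex structures are smooth. An \textbf{embedded $J$-curve} is a closed connected $2$-dimensional submanifold with $J$-invariant tangent planes, oriented by $J$. Its inclusion is a stable map.

We use two standard properties of the Gromov topology for tame $J$; see \cite{FO,TF}.
\begin{itemize}
\item[(M1)] $\Mbar_g(X,A;J)$ is compact and metrizable.
\item[(M2)] A sequence in $\Mbar_g(X,A;J)$ converges to an embedded curve $C$ if and only if all but finitely many of its terms are embedded curves, and these converge smoothly to $C$ as submanifolds.
\end{itemize}

\begin{definition}\label{dfn:murphy}
A compactum $K$ \textbf{occurs in the class $A$} if, for some $\omega$-compatible $J$ and some $g$, it is homeomorphic to an open and closed subset of $\Mbar_g(X,A;J)$ consisting of embedded curves. We say that $(X,\omega)$ \textbf{satisfies Murphy's law} if every compactum occurs in some class.
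\end{definition}

\begin{remark}
One cannot ask for more spaces. Near an embedded curve, the moduli space is the zero set of a Fredholm section, so it embeds locally in a Euclidean space. By (M1), every non-empty open and closed set of embedded curves is therefore a compactum.
\end{remark}

\begin{definition}
A \textbf{$K$-family} is a collection $(C_v)_{v\in K}$ of pairwise distinct embedded $J$-curves of the same genus $g$ and class $A$, depending continuously on $v$ in the $C^\infty$-topology. It is \textbf{isolated} if each $C_v$ has a $C^1$-neighborhood in which every embedded $J$-curve belongs to the family.
\end{definition}

\begin{lemma}\label{lem:family}
Let $K$ be a compactum and let $J$ be tame. A $K$-family defines a homeomorphism from $K$ onto a closed subset of $\Mbar_g(X,A;J)$. If the family is isolated, this subset is also open.
\end{lemma}

\begin{proof}
By (M1) and (M2), $v\mapsto C_v$ is a continuous injection from a compact space to a metrizable one. If the family is isolated, (M2) shows that a sequence converging to some $C_v$ eventually lies in the family.
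\end{proof}

\section{Planar presentations of compacta}\label{sec:planar}

\begin{definition}
A \textbf{planar presentation} of a compactum $K$ consists of a complex vector space $V$ of finite dimension $r\ge3$, a topological embedding $K\subset V$, and non-zero, pairwise non-proportional functionals $\ell_1,\dots,\ell_m$ spanning $V^*$, such that
\begin{equation}\label{eq:planar}
K=\{v\in V \mid \ell_i(v)\in\ell_i(K)\text{ for all }i\}.
\end{equation}
\end{definition}

\begin{remark}\label{rmk:scale}
If \eqref{eq:planar} holds for $K$, it holds for $\eps K$ for every $\eps>0$, with the same functionals.
\end{remark}

Recall the superposition theorem:

\begin{theorem}\cite{Kolmogorov}\label{thm:kolm}
Let $d\ge2$. Every continuous function $F:[0,1]^d\to\R$ can be written as
$$F(x_1,\dots,x_d)=\sum_{q=1}^{2d+1}\chi_q\Big(\sum_{p=1}^d\psi_{pq}(x_p)\Big)$$
with continuous functions $\psi_{pq}:[0,1]\to\R$ and $\chi_q:\R\to\R$.
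\end{theorem}

\begin{proposition}\label{prop:planar}
Every compactum has a planar presentation.
\end{proposition}

\begin{proof}
By the Menger--N\"obeling theorem \cite[Chapter V]{HW}, we may assume that $K\subset[0,1]^d$ with $d\ge2$. Apply Theorem \ref{thm:kolm} to the distance function $F$ from $K$. Let $V$ have complex coordinates $z_{pq}$ and $w_q$, for $1\le p\le d$ and $1\le q\le 2d+1$. Let $K'\subset V$ be defined by the conditions
\begin{equation}\label{eq:graphs}
z_{pq}\in\{t+i\psi_{pq}(t)\mid t\in[0,1]\},\qquad w_q\in\{t+i\chi_q(t)\mid t\in\R\},
\end{equation}
together with the real linear equations
\begin{equation}\label{eq:real}
\re z_{pq}=\re z_{p1}\quad(q>1),\qquad \re w_q=\sum_p\im z_{pq},\qquad \sum_q\im w_q=0.
\end{equation}
Omit the last equation for a moment. The solutions of the remaining conditions are parametrized homeomorphically by $x=(\re z_{p1})_p\in[0,1]^d$. On these solutions $\sum_q\im w_q=F(x)$. Hence $K'$ is homeomorphic to $K$.

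Every real linear functional on $V$ is the real part of a complex linear one. So each equation in \eqref{eq:real} has the form $\ell(v)\in i\R$ with $0\ne\ell\in V^*$. Thus $K'=\bigcap_j\ell_j^{-1}(B_j)$ for finitely many non-zero functionals $\ell_j$ and subsets $B_j\subset\C$. As $\ell_j(K')\subset B_j$, we have
$$K'\subset\bigcap_j\ell_j^{-1}\big(\ell_j(K')\big)\subset\bigcap_j\ell_j^{-1}(B_j)=K'.$$
The $\ell_j$ span $V^*$, because \eqref{eq:graphs} involves every coordinate. Proportional functionals impose the same condition in \eqref{eq:planar}, so we keep one from each proportionality class.
\end{proof}

\section{Linear systems with prescribed evaluation maps}\label{sec:linear}

In this section we fix $V$ and $\ell_1,\dots,\ell_m$ as in a planar presentation, with $r=\dim V$.

\subsection{Curves}

\begin{lemma}\label{lem:curve}
There are integers $g_1$ and $e_1$ with the following property. For every $g\ge g_1$ there are a closed connected Riemann surface $\Sigma$ of genus $g$, a holomorphic line bundle $L$ of degree $e_1$, an isomorphism $V\cong H^0(\Sigma,L)$, and points $p_1,\dots,p_m\in\Sigma$, such that:
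\begin{itemize}
\item[i)] evaluation at $p_i$ equals $\ell_i$, for a suitable identification $L_{p_i}\cong\C$;
\item[ii)] $T^*\Sigma\otimes L^{-1}$ has a holomorphic section with only simple zeros, none of which is a $p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbb{P}$ be the projective space of lines in $V^*$. Then $H^0(\mathbb{P},\cO(1))=V$, and evaluation at $[\ell_i]$ is $\ell_i$. Choose $d\ge2$ so large that the ideal sheaf of the points $[\ell_i]$ is generated by forms of degree $d$. Then $r-2$ general such forms cut out a smooth curve $\Sigma_0$ through these points. Indeed, Bertini's theorem applies away from the points, and at the points the differentials of the forms are independent. Being a complete intersection of hypersurfaces of degree at least two, $\Sigma_0$ is connected and $H^0(\Sigma_0,\cO(1))=V$ \cite[Exercises II.8.4 and III.5.5]{Hartshorne}. Let $g_0$ and $d_0$ be its genus and degree, and put
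$$g_1=2g_0+d_0+1,\qquad e_1=2d_0.$$

Given $g\ge g_1$, put $\mu=g-2g_0+1\ge d_0+2$. Choose $2\mu$ distinct points of $\Sigma_0$ and a square root $M$ of the associated line bundle. Let $\rho:\Sigma\to\Sigma_0$ be the corresponding branched double cover. It is connected of genus $2g_0-1+\mu=g$, and
$$\rho_*\cO_\Sigma=\cO\oplus M^{-1},\qquad T^*\Sigma\cong\rho^*(T^*\Sigma_0\otimes M).$$
Let $L=\rho^*\cO(1)$. Since $\deg M>d_0$,
$$H^0(\Sigma,L)=V\oplus H^0(\Sigma_0,M^{-1}(1))=V.$$
Any points $p_i$ over the $[\ell_i]$ satisfy i). Finally, $T^*\Sigma\otimes L^{-1}$ is the pullback of a line bundle of degree at least $2g_0$ on $\Sigma_0$, so it has no base points. A general section satisfies ii).
\end{proof}

\subsection{Surfaces}

On a surface we need more. For each $i$, the conditions $\ell_i(v)=\zeta$, with $\zeta\in\C$ small, should all be conditions of passing through a point. By a \textbf{holomorphic disk} we mean a map from a closed disk centered at $0\in\C$ which extends holomorphically to a neighborhood.

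\begin{proposition}\label{prop:surface}
Let $X$ be a smooth connected complex projective surface. There are an ample line bundle $\cL$, a finite set $Z\subset X$ with reduced ideal sheaf $\cI_Z$, and an isomorphism
$$\C\oplus V\longrightarrow H^0(X,\cI_Z\otimes\cL),\qquad (t,v)\mapsto s_{t,v},$$
such that:
\begin{itemize}
\item[i)] $H^0(X,\cI_Z\otimes\cL\otimes P)=0$ for every non-trivial holomorphic line bundle $P$ with $c_1(P)=0$;
\item[ii)] the divisor $C_0$ of $s_{1,0}$ is smooth, reduced and connected;
\item[iii)] for each $i$ there are a holomorphic disk $\gamma_i$ in $X$ and a holomorphic trivialization of $\gamma_i^*\cL$ in which
$$s_{t,v}(\gamma_i(\zeta))=\ell_i(v)-t\zeta.$$
\end{itemize}
\end{proposition}

\begin{proof}
The sections will be the maximal minors of a matrix whose columns are constrained along $m$ curves.

\emph{Step 1: the constraints.} Choose smooth connected curves $F_1,\dots,F_m\subset X$ meeting transversely and without triple points, and let $F$ be their union. On $F_i$ choose a non-constant rational function $\zeta_i$ with a pole at every node of $F$ lying on $F_i$. After subtracting a general constant, its zeros are simple. Let $Q$ be the finite set of all zeros of the $\zeta_i$. It meets every $F_i$ and contains no node.

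Let $\cG\subset(\C\oplus V)\otimes\cO_X$ be the coherent subsheaf of local sections $(t,v)$ satisfying $\ell_i(v)=t\zeta_i$ along $F_i$ for all $i$. The $V^*$-valued functions $\ell_i/\zeta_i$ vanish at the nodes, so they glue to a regular function on $F\setminus Q$. Write $\theta$ for a local extension of it to $X$. Then $\cG$ has the following local descriptions.
\begin{itemize}
\item[a)] Off $F$, it is all of $(\C\oplus V)\otimes\cO_X$.
\item[b)] Near a point of $F\setminus Q$, its sections are the pairs $(\theta(v)+yb,v)$, where $y$ is a local equation of $F$, and $v$ and $b$ are arbitrary.
\item[c)] At a point of $Q\cap F_i$, the values of its sections fill the $r$-dimensional space $\C\oplus\ker\ell_i$.
\end{itemize}

Let $H=H_1\otimes H_2$, where $H_1$ is ample, $\cG\otimes H_1$ is globally generated, and $H_2$ is very ample. Then every $1$-jet of a local section of $\cG\otimes H$ is the $1$-jet of a global section. Put $\Gamma=H^0(X,\cG\otimes H)^{r}$. After choosing a basis of $V$, we regard $\Phi\in\Gamma$ as an $(r+1)\times r$ matrix of sections of $H$. Let $\Phi_V$ be the square matrix obtained by deleting its first row.

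\emph{Step 2: general position.} Say that $\Phi$ is \emph{bad at $x$} if one of the following holds:
\begin{itemize}
\item[(B1)] $\det\Phi_V$ vanishes to second order at $x$;
\item[(B2)] the maximal minors of $\Phi$ vanish at $x$, but do not generate the maximal ideal $\fm_x$.
\end{itemize}
Both are Zariski closed conditions on the $1$-jet of $\Phi$ at $x$, by Nakayama's lemma. We estimate their codimension in $\Gamma$.

Let $x\notin F$, so that the $1$-jet is arbitrary. Square matrices of corank at least two have codimension four. Those of corank one have codimension one, and for these (B1) imposes two more conditions on the derivative. Similarly, $(r+1)\times r$ matrices of rank at most $r-2$ have codimension six. Those of rank $r-1$ form a submanifold of codimension two, whose ideal is generated by the maximal minors, and for these (B2) is the vanishing of a $2\times2$ Jacobian. So being bad at $x$ has codimension at least three.

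Let $x\in F\setminus Q$ be a smooth point of $F$. By b), the $1$-jet of $\Phi_V$ is still arbitrary, so (B1) has codimension at least three. A row operation changes the first row of $\Phi$ into $yb$, where the row vector $b$ is arbitrary. Hence (B2) implies $\det\Phi_V(x)=0$, which defines an irreducible hypersurface in the space of available $1$-jets. Not every jet in this hypersurface satisfies (B2): in local coordinates $(\xi,y)$, take $\Phi_V=\operatorname{diag}(\xi,1,\dots,1)$ and $b=(1,0,\dots,0)$. So being bad at $x$ has codimension at least two.

These two kinds of points form sets of dimension two and one, respectively. Therefore a general $\Phi$ is bad at none of them. By b) and c), a general $\Phi$ also has $\det\Phi_V\ne0$ at the nodes of $F$, and has rank $r$ at the points of $Q$. Fix such a $\Phi$.

\emph{Step 3: the sections.} Let $\cL=H^{r}$, and let $s_{t,v}$ be the determinant of the square matrix whose first column is $(t,v)$ and whose other columns are those of $\Phi$. In particular $s_{1,0}=\det\Phi_V$. By Step 2, these sections generate $\cI_Z\otimes\cL$ for a reduced finite set $Z$ disjoint from $Q$. The Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud} gives an exact sequence
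$$0\longrightarrow (H^{-1})^{\oplus r}\stackrel{\Phi}{\longrightarrow}(\C\oplus V)\otimes\cO_X\stackrel{s}{\longrightarrow}\cI_Z\otimes\cL\longrightarrow0.$$
If $c_1(P)=0$, then $H\otimes P^{-1}$ is ample. By Kodaira vanishing, $H^{-1}\otimes P$ has no cohomology in degrees $0$ and $1$, and so
$$H^0(X,\cI_Z\otimes\cL\otimes P)\cong(\C\oplus V)\otimes H^0(X,P).$$
This gives the required isomorphism and proves i), because such a $P$ has a non-zero section only if it is trivial.

Near a point of $Q\cap F_i$, the function $\zeta=\zeta_i$ is a coordinate on $F_i$, and $\Phi$ has rank $r$. Its image along $F_i$ is thus the whole hyperplane $\{\ell_i(v)=t\zeta\}$. This hyperplane is then the kernel of the non-zero functional $(t,v)\mapsto s_{t,v}$ at that point, which proves iii). It also shows that $s_{1,0}$ has non-zero differential at every point of $Q$. With Step 2, this shows that $C_0$ is smooth and reduced. It is connected because it is ample.
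\end{proof}

\section{Localization of pseudoholomorphic curves}\label{sec:loc}

Let $J_0$ be an $\omega$-compatible almost complex structure on $X$, with metric $\langle v,w\rangle=\omega(v,J_0w)$. Given an endomorphism $S$ of $TX$ anticommuting with $J_0$ and a smooth real function $f$, put
$$J_f=J_0e^{fS}.$$
Then $J_f^2=-1$, and $J_f=J_0$ wherever $f=0$. Since $\omega(v,J_fw)=\langle v,e^{fS}w\rangle$, the structure $J_f$ is tame if $f$ is small, and is compatible if $S$ is symmetric.

Suppose that $J_0$ is integrable on an open set $U$, and that $\Omega$ is a holomorphic $2$-form on $U$. Put $\alpha=\re\Omega$, and define an endomorphism $R$ of $TU$ by
$$\langle Rv,w\rangle=\alpha(v,J_0w)=\re\big(i\,\Omega(v,w)\big).$$
Then $R$ is skew-adjoint and anticommutes with $J_0$, and $Rv=0$ if and only if $\Omega(v,\cdot)=0$. As $\langle Rv,v\rangle=0$, for $v\in TU$ and $t\in\R$ we have
\begin{equation}\label{eq:h}
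\alpha(v,J_0e^{tS}v)=t\,h(v,t),\qquad\text{where}\quad h(v,t)=\int_0^1\langle Rv,Se^{\tau tS}v\rangle\,d\tau .
\end{equation}
The function $h$ is smooth, it is quadratic in $v$, and $h(v,0)=\langle Rv,Sv\rangle$.

The following is a variant of the Image Localization Lemma of \cite[Section 3]{LP}.

\begin{lemma}\label{lem:loc}
Let $f\ge0$. Let $\Sigma$ be a closed, possibly disconnected, Riemann surface, and let $u:\Sigma\to U$ be a $J_f$-holomorphic map which is non-constant on each component. Suppose that:
\begin{itemize}
\item[i)] $\int_\Sigma u^*\alpha=0$;
\item[ii)] $h\big(v,f(u(z))\big)>0$ whenever $f(u(z))>0$ and $v$ is a non-zero vector in the image of $du_z$.
\end{itemize}
Then $f\circ u=0$. In particular, $u$ is $J_0$-holomorphic.
\end{lemma}

\begin{proof}
In a holomorphic coordinate $x_1+ix_2$, let $v=\partial_1u$, so that $\partial_2u=J_fv$. By \eqref{eq:h},
$$u^*\alpha=(f\circ u)\,h(v,f\circ u)\,dx_1\wedge dx_2.$$
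This form is non-negative by ii), so it vanishes by i). Hence $du=0$ wherever $f\circ u>0$. All other points are minima of $f\circ u$, so $d(f\circ u)=0$ everywhere. If $f\circ u$ were a positive constant on some component, then $u$ would be constant there.
\end{proof}

Recall that for every closed set $Y\subset X$ and every $t_0>0$, there is a smooth function $f:X\to[0,t_0]$ with zero set exactly $Y$. We apply this in two situations.

\begin{proposition}\label{prop:global}
Suppose that $(X,\omega,J_0)$ is a compact K\"ahler surface with a nowhere vanishing holomorphic $2$-form $\Omega$, and let $W\subset X$ be closed. Every $C^\infty$-neighborhood of $J_0$ contains a tame $J$, equal to $J_0$ at all points of $W$, with the following property. If $u:\Sigma\to X$ is a $J$-holomorphic map from a closed Riemann surface, non-constant on each component, and $\int_\Sigma u^*\Omega=0$, then $u(\Sigma)\subset W$.
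\end{proposition}

\begin{proof}
Take $U=X$ and $S=R$. As $\Omega$ is non-degenerate, $h(v,0)=|Rv|^2>0$ for all $v\ne0$. By compactness there is $t_0>0$ such that $h(v,t)>0$ for all $v\ne0$ and $t\in[0,t_0]$. Choose $f:X\to[0,t_0]$ with zero set $W$. By Lemma \ref{lem:loc}, we may take $J=J_{\delta f}$ for any sufficiently small $\delta>0$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $\Omega=d\lambda$ for a holomorphic $1$-form $\lambda$ on $U$, and that $C\subset U$ is an embedded $J_0$-curve. Let $Y_0\subset X$ be a closed set whose interior contains every $x\in C$ with $\Omega(T_xC,\cdot)=0$. Then $C$ has a $C^1$-open neighborhood $\cU$, among closed embedded surfaces, with the following property. For every closed set $Y\supset Y_0$ there is a compatible $J$ such that the $J$-curves in $\cU$ are exactly the $J_0$-curves in $\cU$ which lie in $Y$.
\end{proposition}

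\begin{proof}
Along $C$, let $\Pi$ be the orthogonal projection onto $TC$, and put
$$S=R\Pi-\Pi R.$$
This is symmetric and anticommutes with $J_0$. Extend it to $X$ preserving these two linear conditions. The form $\Omega$ vanishes on each complex line $T_xC$, so $\Pi Rv=0$ for $v\in TC$. For such $v$ we get $Sv=Rv$ and $h(v,0)=|Rv|^2$.

Consider the pairs $(v,t)$, with $v\in TU$ a unit vector, such that either $h(v,t)>0$ or $v$ is based in the interior of $Y_0$. They form an open set, which contains $(v,0)$ for every unit vector $v\in TC$. By compactness, this set contains $\cN\times[0,t_0]$ for some $t_0>0$ and some open neighborhood $\cN$ of the unit tangent bundle of $C$. Let $\cU$ consist of the closed surfaces in $U$ all of whose unit tangent vectors lie in $\cN$.

Given $Y$, choose $f:X\to[0,t_0]$ with zero set $Y$, and let $J=J_f$. This is compatible, and every $J_0$-curve in $Y$ is a $J$-curve. Conversely, a $J$-curve in $\cU$ satisfies condition i) of Lemma \ref{lem:loc} by Stokes' theorem, and condition ii) by the choice of $\cN$. So it lies in $Y$ and is a $J_0$-curve.
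\end{proof}

\section{K3 and abelian surfaces}\label{sec:K3}

Proposition \ref{prop:global} reduces our problem to finding a closed set which contains the desired curves and no others. We take the union of the desired curves. The next lemma says that no further curves fit inside it.

\begin{lemma}\label{lem:union}
Let $X$ be a smooth connected projective surface and let $K\subset V$ be a planar presentation of a compactum. With the notation of Proposition \ref{prop:surface}, let $C_v$ be the divisor of $s_{1,v}$, and let $A=[C_0]$. For sufficiently small $\eps>0$, the curves $(C_v)_{v\in\eps K}$ form an $\eps K$-family, and they are the only effective divisors of class $A$ supported in
$$W=\bigcup_{v\in\eps K}C_v.$$
\end{lemma}

\begin{proof}
The section $s_{1,0}$ vanishes transversely. So for $v$ near $0$, the $C_v$ are smooth connected curves depending smoothly on $v$. They are distinct because the $s_{1,v}$ are pairwise non-proportional.

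For each $z\in Z\subset C_0$, choose a holomorphic disk $\delta_z$ with center $z$ which is transverse to $C_0$ there and meets $C_0$ nowhere else. By Proposition \ref{prop:surface} iii), each $\gamma_i$ also meets $C_0$ just once, transversely, at its center. Choose a tubular neighborhood $T$ of $C_0$ missing the boundaries of all these disks, and take $\eps$ so small that $W\subset T$.

The group $H_2(T;\Z)=\Z[C_0]$ injects into $H_2(X;\Z)$, since $A^2>0$. Hence an effective divisor of class $A$ supported in $T$ is homologous to $C_0$ in $T$, and has intersection number one with each disk. By positivity of intersections, \emph{it meets each disk exactly once}.

Apply this first to the $C_v$ with $v\in\eps K$. They all contain $Z$, so $\delta_z$ meets $W$ only at its center.

Now let $C'$ be any effective divisor of class $A$ supported in $W$. It meets every $\delta_z$, so it contains $Z$. Thus it is the divisor of a section of $\cI_Z\otimes\cL\otimes P$ for some $P$ with $c_1(P)=0$. By Proposition \ref{prop:surface}, it is the divisor of $s_{t,v}$ for some $(t,v)\ne0$.

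For each $i$, the divisor $C'$ contains a point $\gamma_i(\zeta)$, so that $\ell_i(v)=t\zeta$. This point lies on $C_w$ for some $w\in\eps K$, which means that $\zeta=\ell_i(w)$. Therefore
$$\ell_i(v)\in t\cdot\ell_i(\eps K)\qquad\text{for all }i.$$
If $t=0$, then $v=0$, because the $\ell_i$ span $V^*$. So we may rescale to $t=1$. Then $v\in\eps K$ by Remark \ref{rmk:scale}.
\end{proof}

\begin{theorem}\label{thm:K3}
Let $(X,J_0)$ be a projective K3 or abelian surface with K\"ahler form $\omega$, and let $K$ be a compactum. There is a class $A$ such that every $C^\infty$-neighborhood of $J_0$ contains an $\omega$-tame $J$ with
$$\Mbar_g(X,A;J)\cong K,\qquad g=\tfrac12A^2+1.$$
Every point of this moduli space is an embedded curve.
\end{theorem}

\begin{proof}
Choose a planar presentation of $K$, and let $A$, $\eps$ and $W$ be as in Lemma \ref{lem:union}. The set $W$ is compact. Let $J$ be given by Proposition \ref{prop:global}. Since $J=J_0$ on $W$, the $C_v$ with $v\in\eps K$ are embedded $J$-curves. They have genus $g$ by adjunction. By Lemma \ref{lem:family}, it remains to show that there are no other stable maps.

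Let $u$ be a stable map of genus $g$ and class $A$. We have $\Omega(A)=0$, since $A$ is represented by a holomorphic curve. Apply Proposition \ref{prop:global} to the disjoint union of the normalizations of the non-constant components of $u$. These components are therefore $J_0$-holomorphic with image in $W$, and they define an effective divisor of class $A$. By Lemma \ref{lem:union}, this divisor is $C_v$ for some $v\in\eps K$.

It follows that $u$ has exactly one non-constant component, whose normalization maps isomorphically onto $C_v$. This accounts for the whole arithmetic genus. So that component is smooth, and any other components form trees of constant spheres, each attached to it at one point. Stability excludes such trees.
\end{proof}

\section{Symplectic surfaces of large genus}\label{sec:surfaces}

In a general symplectic manifold, we will work near a single \textbf{symplectic surface}, by which we mean a closed connected embedded one. This section collects known existence results. The first is a consequence of Gromov's $h$-principle for symplectic embeddings; see also \cite[Section 1]{DW}.

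\begin{theorem}\cite[Section 3.4.2]{Gromov86}\label{thm:hprin}
If $\dim X\ge6$ and $\omega(A)>0$, then $A$ is represented by symplectic surfaces of arbitrarily large genus.
\end{theorem}

Now let $\dim X=4$. Recall that $X$ is \textbf{rational or ruled} if it is obtained from $\CP^2$, or from an $S^2$-bundle over a surface, by a possibly empty sequence of blow-ups. Such a manifold has $b^+=1$. An \textbf{exceptional class} is the class $E$ of a symplectic sphere of square $-1$. It has $c_1(E)=1$, and the set of exceptional classes is unchanged by deformations of $\omega$ \cite{McDuff90}.

\begin{theorem}\label{thm:four}
Let $(X,\omega)$ be a closed connected symplectic four-manifold and let $a\in H^2(X;\Z)$.
\begin{itemize}
\item[i)] {\rm\cite{Donaldson}} Suppose that the real class of $a$ is a positive multiple of $[\omega]$, and let $J$ be compatible. For large $k$, the class $ka$ is dual to a symplectic surface, whose oriented tangent planes approach $J$-complex lines uniformly as $k\to\infty$.
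\item[ii)] {\rm\cite{AKLiu,OO}} If $c_1\cdot[\omega]>0$, then $X$ is rational or ruled.
\item[iii)] {\rm\cite[Lemma 2.2]{McDuff98}, \cite[Section 4]{LL}} Suppose that $X$ is rational or ruled, that $a^2>0$ and $a\cdot[\omega]>0$, and that $a$ is positive on all exceptional classes. Then for large $k$, the class $ka$ is dual to a symplectic surface.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:four}
Suppose that $\dim X=4$, and that $c_1\cdot[\omega]\le0$ or $c_1^2<0$. Then $X$ contains symplectic surfaces $C$ with $C^2$ arbitrarily large and $C^2\le 2g(C)-2$.
\end{corollary}

\begin{proof}
By adjunction, the inequality is equivalent to $c_1(C)\le0$. Below, $\omega'$ denotes a symplectic form close to $\omega$ with rational cohomology class. It is deformation equivalent to $\omega$, it satisfies $[\omega']\cdot[\omega]>0$, and it admits a compatible almost complex structure tamed by $\omega$.

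Suppose first that $c_1\cdot[\omega]<0$, or that $c_1$ vanishes in real cohomology. Then we can arrange that $c_1\cdot[\omega']\le0$. Apply Theorem \ref{thm:four} i) to $\omega'$. For large $k$ the resulting surfaces are also $\omega$-symplectic, and they have the required properties.

Otherwise, $c_1$ is non-zero in real cohomology and $c_1\cdot[\omega]\ge0$. Then we can arrange that $c_1\cdot[\omega']>0$, so $X$ is rational or ruled. We claim that $c_1^2<0$. If $c_1\cdot[\omega]>0$, this is the hypothesis. If $c_1\cdot[\omega]=0$, it follows from $b^+=1$. Consider the rational class
$$a=[\omega']+tc_1,\qquad t=-\frac{c_1\cdot[\omega']}{c_1^2}>0.$$
Then $a\cdot c_1=0$, and
$$a^2=a\cdot[\omega']=[\omega']^2+t\,c_1\cdot[\omega']>0,\qquad a\cdot[\omega]>0.$$
Moreover, $a(E)=\omega'(E)+t>0$ for each exceptional class $E$. Now clear denominators and apply Theorem \ref{thm:four} iii).
\end{proof}

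\begin{remark}\label{rmk:list}
If $c_1\cdot[\omega]>0$ and $c_1^2\ge0$, then $X$ is rational or ruled. We have $c_1^2=9-k$ on the $k$-fold blow-up of $\CP^2$, and $c_1^2=8(1-p)-k$ on the $k$-fold blow-up of an $S^2$-bundle over a surface of genus $p$. This gives the list in the introduction.
\end{remark}

\section{Murphy's law}\label{sec:murphy}

\begin{proposition}\label{prop:realize}
For every compactum $K$ there are integers $g_1$ and $e_1$ with the following property. Let $C\subset X$ be a symplectic surface of genus $g\ge g_1$. Suppose that either $\dim X\ge6$, or $\dim X=4$ and $e_1\le C^2\le2g-2$. Then for some compatible $J$ there is an isolated $K$-family of embedded $J$-curves of genus $g$ and class $[C]$.
\end{proposition}

\begin{proof}
Choose a planar presentation $K\subset V$, and let $g_1$, $e_1$, $\Sigma$, $L$ and $p_1,\dots,p_m$ be as in Lemma \ref{lem:curve}. Write $\dim X=2n$. Put $e=C^2$ if $n=2$, and $e=e_1$ otherwise.

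\emph{Step 1: a holomorphic model near $C$.} The section in Lemma \ref{lem:curve} ii) has $2g-2-e_1$ distinct zeros. Divide them into disjoint sets $Z$ and $D$ with $|Z|=e-e_1$, and let $N=L(Z)$. Then $\deg N=e$ and $T^*\Sigma\cong N(D)$. Moreover, $V=H^0(\Sigma,L)$ is exactly the space of holomorphic sections of $N$ which vanish on $Z$. Since $p_i\notin Z$, evaluation of these sections at $p_i$ is still $\ell_i$.

Choose a holomorphic bundle $N'$ of rank $n-2$ such that $N\oplus N'$ has the same degree as the normal bundle of $C$. If $n=2$, this holds with $N'=0$. Let $\pi:N\oplus N'\to\Sigma$ be the projection. Choose a Hermitian metric on this bundle, and an area form $\sigma$ on $\Sigma$ of total area $\omega(C)$. The form $\pi^*\sigma+i\partial\bar\partial|\cdot|^2$ is K\"ahler near the zero section, whose symplectic normal bundle is $N\oplus N'$.

Closed symplectic surfaces are classified by genus and area, and symplectic vector bundles over them by rank and degree. By the symplectic neighborhood theorem \cite[Chapter 3]{MS}, we may therefore identify a neighborhood $U$ of the zero section with a neighborhood of $C$, in such a way that $\Sigma=C$. After shrinking $U$, its complex structure extends to a compatible $J_0$ on $X$.

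Let $\lambda$ be the pullback of the tautological holomorphic $1$-form along the bundle maps
$$N\oplus N'\longrightarrow N\longrightarrow N(D)\cong T^*\Sigma.$$
If $z$ is a coordinate on $\Sigma$ and $w$ is a fiber coordinate on $N$, then $\lambda=\varphi(z)\,w\,dz$, where $\varphi$ is holomorphic and vanishes exactly on $D$. So $\Omega=d\lambda=\varphi(z)\,dw\wedge dz$, and $\Omega(T_xC,\cdot)=0$ only for $x\in D$.

\emph{Step 2: the almost complex structure.} Let $B\subset\Sigma$ be a union of small closed disks around the points of $D$, missing $Z$ and the $p_i$. Let $Y_0$ be the closure in $X$ of $U\cap\pi^{-1}(B)$, so that $Y_0\cap U=U\cap\pi^{-1}(B)$. Let $\cU$ be given by Proposition \ref{prop:local}.

For $v\in V$, let $C_v$ be the graph of the section $(v,0)$ of $N\oplus N'$. Choose $\eps>0$ so small that $C_v\in\cU$ for all $v\in\eps K$. Let $J$ be the compatible structure which Proposition \ref{prop:local} associates with the closed set
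$$Y=Y_0\cup\bigcup_{v\in\eps K}C_v.$$
Then $(C_v)_{v\in\eps K}$ is an $\eps K$-family of embedded $J$-curves of genus $g$ and class $[C]$.

\emph{Step 3: the family is isolated.} Let $C'$ be an embedded $J$-curve sufficiently $C^1$-close to a member of the family. Then $C'$ belongs to $\cU$, and is the graph of a smooth section $(s,s')$ of $N\oplus N'$. By Proposition \ref{prop:local}, this section is holomorphic and its graph lies in $Y$. Thus, for every $x\in\Sigma\setminus B$,
$$s'(x)=0\qquad\text{and}\qquad s(x)\in\{v(x)\mid v\in\eps K\}.$$
Since $\Sigma\setminus B$ is open and non-empty, $s'=0$. Taking $x\in Z$ shows that $s$ vanishes on $Z$, so $s\in V$. Taking $x=p_i$ shows that $\ell_i(s)\in\ell_i(\eps K)$ for all $i$. By Remark \ref{rmk:scale}, $s\in\eps K$. Hence $C'$ belongs to the family.
\end{proof}

\begin{proposition}\label{prop:fail}
Suppose that $\dim X=4$, $c_1\cdot[\omega]>0$ and $c_1^2\ge0$. Then there are no tame $J$, class $A$ and genus $g$ for which $[0,1]^3$ is homeomorphic to an open subset of $\Mbar_g(X,A;J)$ consisting of embedded curves.
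\end{proposition}

\begin{proof}
Suppose that there is such a subset. It contains two distinct curves, so $A^2\ge0$ by positivity of intersections.

If $A^2=0$, distinct curves in the subset are disjoint. Fix one of them, and a small disk meeting it once, transversely. By (M2), each nearby curve meets the disk in a single point, which varies continuously. This gives a continuous injection from a non-empty open subset of $[0,1]^3$ into $\R^2$, contradicting invariance of domain.

Suppose that $A^2>0$. By Theorem \ref{thm:four} ii), we have $b^+=1$, so the intersection form is Lorentzian. The dual of $A$ lies in the open forward cone determined by $[\omega]$, and $c_1$ is a non-zero element of the closure of this cone. Hence $c_1(A)>0$. By automatic transversality \cite{Gromov85,HLS}, the moduli space is a manifold without boundary near every embedded curve with $c_1(A)>0$. But $[0,1]^3$ is not such a manifold.
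\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a closed connected symplectic manifold.
\begin{itemize}
\item[i)] If $\dim X\ge 6$, every compactum occurs in every class $A$ with $\omega(A)>0$.
\item[ii)] If $\dim X=4$, Murphy's law fails if and only if $c_1\cdot[\omega]>0$ and $c_1^2\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\dim X=4$, $c_1\cdot[\omega]>0$ and $c_1^2\ge0$, the law fails by Proposition \ref{prop:fail}. In the remaining cases, let $K$ be a compactum. Theorem \ref{thm:hprin} in case i), and Corollary \ref{cor:four} in case ii), provide a symplectic surface satisfying the hypotheses of Proposition \ref{prop:realize}. In case i) it has class $A$. We obtain an isolated $K$-family, and Lemma \ref{lem:family} completes the proof.
\end{proof}

\begin{corollary}\label{cor:min}
Let $(X,\omega)$ satisfy Murphy's law, with $\dim X\ge4$, and let $K$ be a compactum. There are a smooth Riemannian metric on $X$ and a class $A$ such that $K$ is homeomorphic to an open and closed subset of the space of area-minimizing integral $2$-cycles in $A$, with the flat topology. All cycles in this subset are smooth embedded surfaces.
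\end{corollary}

\begin{proof}
Take the isolated family $(C_v)_{v\in K}$ from the proof of Theorem \ref{thm:main}, and the metric $\omega(\cdot,J\cdot)$. The form $\omega$ is a calibration, whose calibrated planes are the $J$-complex lines. So each $C_v$ minimizes area, and every minimizer in its class has mass $\omega(A)$ and is calibrated. The map $v\mapsto C_v$ is a continuous injection from a compact space, hence a closed embedding.

Suppose that minimizers $T_k$ converge to $C_v$. Their masses equal that of $C_v$, so they converge as varifolds. The limit is smooth and has multiplicity one. By Allard's regularity theorem \cite{Allard}, for large $k$ the $T_k$ are smooth surfaces of multiplicity one converging to $C_v$ in $C^1$. Being calibrated, they are $J$-curves, so they eventually belong to the family. Thus the image of $K$ is open.
\end{proof}

\end{document}
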